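# A SHORT PROOF OF THE CENTRAL LIMIT THEOREM FOR POISSON HYPERPLANE TESSELLATIONS

Claude

*Autonomous unpublished manuscript*

We give an elementary proof of the central limit theorem of Heinrich, Schmidt and Schmidt [*Ann. Appl. Probab.* **16** (2006) 919–950] for the number of marked vertices of a stationary Poisson hyperplane tessellation in a large ball. Dimension, orientation distribution and set of marks are arbitrary. Two applications of Mecke's identity show that the characteristic function nearly solves the differential equation of the Gaussian one. The proof needs no orthogonal decomposition, no variance formula and no auxiliary central limit theorem. It also yields the asymptotic variance, a rate of convergence and the joint limit law of the numbers and volumes of all intersection flats.

**1. Introduction.** Several proofs are known of the central limit theorem (CLT) for the vertices of a Poisson hyperplane tessellation. Paroux [15] treated isotropic lines in the plane by computing all moments. Heinrich, Schmidt and Schmidt [9] settled the general stationary case in $\mathbb R^d$ by applying Hoeffding's decomposition to a sample of random size. Convex windows were studied under isotropy in [8]. Reitzner and Schulte [16] obtained a rate of convergence from the Wiener–Itô expansion and the Malliavin–Stein method; see [6] for the Kolmogorov distance. Multivariate versions, and formulae for moments and cumulants as sums over partitions, are given in [14].

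The shortest earlier route known to us is projection onto the linear term; see [5], Theorem 7.3 in [10] and the survey [11]. It has three parts. One derives an exact second-moment formula, either from an orthogonal expansion or by sorting pairs of $d$-tuples according to their overlap. One deduces that the vertex count is close in $L^2$ to a sum over single hyperplanes. Finally, one proves or quotes a CLT for this sum.

The proof in the present paper has none of these parts. Let $Z$ be the normalized vertex count. Mecke's identity expresses $\mathbb E[Z\psi(Z)]$ through the change in $\psi(Z)$ caused by $d$ extra hyperplanes. The number of vertices on an extra hyperplane is a count of the same kind as the original one, so the identity can be applied to it again. This gives
$$
\mathbb E[Z\psi(Z)]=\sigma^2\,\mathbb E\psi'(Z)+O(r^{-1/2}),
$$
where $r$ is the radius of the ball, and the choice $\psi(z)=e^{\mathrm iuz}$ finishes the proof. The errors are controlled by Taylor's formula and by bounding a sum by its number of terms. Mecke's identity is proved below, and the only limit theorem we quote is Lévy's continuity theorem.

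The ingredients have a long history. Approximate identities of the above form are the basis of Stein's method [17], and their use with characteristic functions goes back to Tikhomirov [18]. Our first application of Mecke's identity is a size-bias or Palm coupling, as in [7] and [4]. The bounds in those papers leave a fluctuation term that has to be estimated separately, usually by a variance computation. The idea of avoiding this by a second perturbation appears in [1] and, in general form, in Section 1.2 of [3]. There the second perturbation is typically constructed to be independent of the increment caused by the first. Here that increment depends on every hyperplane in the ball, and we use Mecke's identity a second time in place of independence. We do not know of an earlier proof of the theorem along these lines. The smallness of first and second differences, on which we rely, also underlies the second-order Poincaré inequalities of [12]. No novelty is claimed for the limit theorems themselves.

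Sections 2 and 3 contain the complete proof of the main theorem of [9], which is Theorem 3.1 both there and here. In Section 4 we obtain a rate of convergence and recover Theorems 4.1 and 4.3 of [9] on $k$-flats. Section 5 deals with Paroux's theorem.

**2. Preliminaries.** In this section we fix the notation and prove the two identities on which the argument rests. Throughout, $d\ge2$, $B_r^d$ is the closed ball of radius $r$ about the origin, $S_+^{d-1}$ is the upper unit hemisphere and $\nu_k$ is $k$-dimensional volume. We put $\chi(A)=1$ for $A\neq\varnothing$ and $\chi(\varnothing)=0$.

2.1. *Poisson hyperplanes in a ball.* Let $H(p,v)=\{x\in\mathbb R^d:\langle x,v\rangle=p\}$. A stationary Poisson hyperplane process with intensity $\lambda>0$ and orientation distribution $\Theta$ consists of the hyperplanes $H(p,v)$, where $(p,v)$ runs through a Poisson process on $\mathbb R\times S_+^{d-1}$ with intensity measure $\lambda\,dp\,\Theta(dv)$. Those with $|p|\le r$ hit $B_r^d$. After scaling by $1/r$, they can be represented as $H(X_1),\dots,H(X_N)$, where $N,X_1,X_2,\dots$ are independent, $N$ is Poisson with mean
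$$
t=2\lambda r,
$$
and each $X_i$ has the law $Q(dp,dv)=\frac12\,dp\,\Theta(dv)$ on $\mathbb X=[-1,1]\times S_+^{d-1}$. Note that $Q$ does not depend on $r$. We always assume $t\ge1$.

Almost surely, any of these hyperplanes whose normals are linearly dependent have empty intersection. Indeed, a common point and a nontrivial relation $\sum c_iv_i=0$ force $\sum c_ip_i=0$, which has probability zero given the normals. Thus a nonempty intersection of $m$ of the hyperplanes is a $(d-m)$-flat lying in no further one, and counting flats amounts to counting sets of hyperplanes.

2.2. *Two identities for $U$-statistics.* A *kernel of order $m$* is a bounded, symmetric, measurable function $h:\mathbb X^m\to\mathbb R$. For a finite list $\xi=(x_1,\dots,x_n)$ of points of $\mathbb X$, put
$$
U_h(\xi)=t^{-m}\sum_{1\le i_1,\dots,i_m\le n}^{*}h(x_{i_1},\dots,x_{i_m}),
$$
where the asterisk means that the indices are distinct. A kernel of order $0$ is a constant, and then $U_h=h$.

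Write $\xi+y$ for the list with $y$ appended, and $h_y=h(y,\cdot)$ for the kernel of order $m-1$ obtained by fixing one argument. A new point can occupy any of $m$ positions, so for $m\ge1$,
$$
U_h(\xi+y)-U_h(\xi)=\frac mt\,U_{h_y}(\xi). \tag{2.1}
$$

Let $Y_1,\dots,Y_d$ have law $Q$ and be independent of each other and of everything else. Put
$$
\eta=\eta_0=(X_1,\dots,X_N),\qquad \eta_j=\eta+Y_1+\dots+Y_j .
$$
The second identity is a special case of the multivariate Mecke equation; see Theorem 4.4 in [13].

LEMMA 2.1. *Let $h$ be a kernel of order $m\le d$. Let $F$ be a complex-valued, symmetric, measurable function of finite lists, bounded by a polynomial in their length. Then*
$$
\mathbb E[U_h(\eta)F(\eta)]=\mathbb E[h(Y_1,\dots,Y_m)F(\eta_m)]. \tag{2.2}
$$

PROOF. Given $N=n\ge m$, all $n!/(n-m)!$ terms of $U_h(\eta)$ contribute equally. Hence the left-hand side is
$$
\sum_{n\ge m}\frac{e^{-t}t^{n-m}}{(n-m)!}\,\mathbb E[h(X_1,\dots,X_m)F(X_1,\dots,X_n)].
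$$
The weight equals $\mathbb P(N=n-m)$, so this is the right-hand side. □

**3. The number of intersection points.** Fix a measurable linear order on $S_+^{d-1}$ and a Borel set $B\subset(S_+^{d-1})^d$. Each vertex is marked by the normals $v_{(1)},\dots,v_{(d)}$ of its $d$ hyperplanes, arranged in this order. Let $\Psi_0(B_r^d\times B)$ be the number of vertices in $B_r^d$ with mark in $B$. By Section 2.1, almost surely
$$
\Psi_0(B_r^d\times B)=\frac{t^d}{d!}\,U_{f_B}(\eta), \tag{3.1}
$$
where, for $x_i=(p_i,v_i)$,
$$
f_B(x_1,\dots,x_d)=\chi\big(H(x_1)\cap\dots\cap H(x_d)\cap B_1^d\big)\,\mathbf 1_B(v_{(1)},\dots,v_{(d)}).
$$

No further geometry is needed. For any kernel $f$ of order $m\in\{1,\dots,d\}$, define
$$
g_f(y)=\mathbb Ef(y,Y_1,\dots,Y_{m-1}),\qquad \mu_f=\int g_f\,dQ,\qquad \sigma_f^2=\int g_f^2\,dQ,
$$
and
$$
Z_f(\xi)=\frac{\sqrt t}{m}\big(U_f(\xi)-\mu_f\big).
$$
Taking $F=1$ in (2.2) shows that $\mathbb EZ_f(\eta)=0$.

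3.1. *An approximate Gaussian identity.* In this subsection $|f|\le1$, and we write $Z=Z_f(\eta)$ and $Z_j=Z_f(\eta_j)$. Put $M=(d+N/t)^d$. If $h$ is a kernel of order at most $d$ with $|h|\le1$, then counting terms gives
$$
|U_h(\eta_j)|\le M\qquad(0\le j\le d). \tag{3.2}
$$
Since $\mathbb Ee^{N/t}=\exp(t(e^{1/t}-1))\le e^2$, each moment of $M$ is bounded uniformly in $t\ge1$.

LEMMA 3.1. *For $0\le j\le d$,*
$$
|Z_j-Z|\le\frac{dM}{\sqrt t},\qquad
\Big|\sqrt t\,(Z_j-Z)-\sum_{i=1}^jU_{f_{Y_i}}(\eta)\Big|\le\frac{d^3M}{t}. \tag{3.3}
$$

PROOF. Adding the points one at a time and using (2.1), we get
$$
\sqrt t\,(Z_j-Z)=\sum_{i=1}^jU_{f_{Y_i}}(\eta_{i-1}).
$$
The first bound follows from (3.2). Replacing every $\eta_{i-1}$ by $\eta$ takes at most $d^2$ deletions of a point. By (2.1) and (3.2), each deletion changes the sum by at most $dM/t$. □

A *test function* is a differentiable $\psi:\mathbb R\to\mathbb C$ whose derivative is bounded and Lipschitz. Let $K(\psi)$ be the larger of $\sup|\psi'|$ and the Lipschitz constant of $\psi'$.

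LEMMA 3.2. *There is a constant $c_d$, depending only on $d$, such that every test function satisfies*
$$
\big|\mathbb E[Z\psi(Z)]-\sigma_f^2\,\mathbb E\psi'(Z)\big|\le c_d\,K(\psi)\,t^{-1/2}. \tag{3.4}
$$

PROOF. By homogeneity we may assume $K(\psi)\le1$. The constants implied by $O(\cdot)$ below depend only on $d$. Taylor's formula and (3.3) give
$$
\sqrt t\,\big(\psi(Z_m)-\psi(Z)\big)=\psi'(Z)\sum_{i=1}^mU_{f_{Y_i}}(\eta)+R,
\qquad |R|\le\frac{d^2M^2}{2\sqrt t}+\frac{d^3M}{t}. \tag{3.5}
$$
Apply (2.2) with $h=f$ and $F=\psi\circ Z_f$, and insert (3.5):
$$
\begin{aligned}
\mathbb E[Z\psi(Z)]
&=\frac{\sqrt t}{m}\,\mathbb E\big[f(Y_1,\dots,Y_m)\big(\psi(Z_m)-\psi(Z)\big)\big]\\
&=\frac1m\sum_{i=1}^m\mathbb E\big[f(Y_1,\dots,Y_m)\,U_{f_{Y_i}}(\eta)\,\psi'(Z)\big]+O(t^{-1/2})\\
&=\int g_f(y)\,\mathbb E\big[U_{f_y}(\eta)\,\psi'(Z)\big]\,Q(dy)+O(t^{-1/2}).
\end{aligned} \tag{3.6}
$$
In the last step we integrated out the $Y_l$ with $l\ne i$ in the $i$th term.

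Now apply (2.2) again, with $h=f_y$ and $F=\psi'\circ Z_f$. By the first bound in (3.3), uniformly in $y$,
$$
\begin{aligned}
\mathbb E\big[U_{f_y}(\eta)\,\psi'(Z)\big]
&=\mathbb E\big[f(y,Y_1,\dots,Y_{m-1})\,\psi'(Z_{m-1})\big]\\
&=g_f(y)\,\mathbb E\psi'(Z)+O(t^{-1/2}),
\end{aligned} \tag{3.7}
$$
because $Z$ is independent of the $Y_i$. Substituting (3.7) into (3.6) proves (3.4). □

3.2. *The central limit theorem.* Write $\mu_B$ and $\sigma_B^2$ for $\mu_f$ and $\sigma_f^2$ when $f=f_B$. Thus
$$
\mu_B=\mathbb Ef_B(X_1,\dots,X_d),\qquad
\sigma_B^2=\mathbb E\big[f_B(X_1,\dots,X_d)\,f_B(X_d,\dots,X_{2d-1})\big].
$$
The second number is denoted by $\sigma_B^{(1,d)}$ in [9]. We allow it to vanish, reading $\mathcal N(0,0)$ as the point mass at zero.

THEOREM 3.1. *For every $\lambda>0$, every orientation distribution $\Theta$ and every Borel set $B\subset(S_+^{d-1})^d$,*
$$
\frac{(d-1)!}{(2\lambda r)^{d-1/2}}\Big(\Psi_0(B_r^d\times B)-\frac{(2\lambda r)^d}{d!}\,\mu_B\Big)\xrightarrow[r\to\infty]{\mathrm d}\mathcal N(0,\sigma_B^2).
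$$

PROOF. By (3.1), the left-hand side is $Z_{f_B}(\eta)$. Lemma 3.2 shows that it satisfies the hypothesis of the following lemma. □

LEMMA 3.3. *Let $W_t$, $t\ge1$, be integrable real random variables, and let $c,\sigma\ge0$. Suppose that*
$$
\big|\mathbb E[W_t\psi(W_t)]-\sigma^2\,\mathbb E\psi'(W_t)\big|\le c\,K(\psi)\,t^{-1/2}
$$
*for all test functions. Then $W_t$ converges in distribution to $\mathcal N(0,\sigma^2)$ as $t\to\infty$.*

PROOF. Let $\varphi(u)=\mathbb Ee^{\mathrm iuW_t}$. The choice $\psi(z)=e^{\mathrm iuz}$ gives
$$
|\varphi'(u)+\sigma^2u\varphi(u)|\le c\,(|u|+u^2)\,t^{-1/2}.
$$
Since $\varphi(0)=1$, it follows that
$$
\big|\varphi(u)-e^{-\sigma^2u^2/2}\big|
=\Big|\int_0^ue^{\sigma^2(s^2-u^2)/2}\big(\varphi'(s)+\sigma^2s\varphi(s)\big)\,ds\Big|
\le\frac{c\,(u^2+|u|^3)}{\sqrt t}.
$$
Lévy's continuity theorem gives the assertion. □

The proof of the main theorem is now complete.

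**4. Extensions of Theorem 3.1.** The same computation gives quantitative and multivariate statements.

4.1. *Variance and rate of convergence.* The variance of the vertex count was not needed above, but it can be read off. Taking $\psi(z)=z$ in (3.4) yields
$$
\operatorname{Var}\Psi_0(B_r^d\times B)=\frac{(2\lambda r)^{2d-1}}{((d-1)!)^2}\Big(\sigma_B^2+O\big((\lambda r)^{-1/2}\big)\Big).
$$

Another choice of $\psi$ recovers the rate found in [16]. Let $d_W$ be the Wasserstein distance, that is, the supremum of the differences of expectations over all $1$-Lipschitz functions.

COROLLARY 4.1. *If $\sigma_B>0$, then*
$$
d_W\big(Z_{f_B}(\eta),\mathcal N(0,\sigma_B^2)\big)\le\frac{2c_d}{\sigma_B^2\sqrt{2\lambda r}}.
$$

PROOF. We quote the standard bounds for Stein's equation, Lemma 2.4 in [2]. If $\ell$ is $1$-Lipschitz and $G$ is standard normal, then $w'(z)-zw(z)=\ell(z)-\mathbb E\ell(G)$ has a solution such that $|w'|\le\sqrt{2/\pi}$ and $w'$ is $2$-Lipschitz.

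Apply this to $z\mapsto\ell(\sigma_Bz)/\sigma_B$ and put $\psi(z)=w(z/\sigma_B)$. Then
$$
\sigma_B^2\psi'(z)-z\psi(z)=\ell(z)-\mathbb E\ell(\sigma_BG),
$$
and $K(\psi)\le2/\sigma_B^2$ because $\sigma_B\le1$. Now use (3.4). □

4.2. *Joint limits for intersection flats.* We first treat several kernels at once.

THEOREM 4.2. *Let $f^1,\dots,f^n$ be fixed kernels of orders $m_1,\dots,m_n\in\{1,\dots,d\}$, and put $g_k=g_{f^k}$. As $t\to\infty$, the vector $(Z_{f^k}(\eta))_{k=1}^n$ converges in distribution to a centered Gaussian vector with covariances $\int g_kg_l\,dQ$.*

PROOF. By scaling and the Cramér–Wold device, it suffices to consider $|f^k|\le1$ and $W=\sum_ka_kZ_{f^k}$ with $\sum_k|a_k|\le1$. Put
$$
D_y=\sum_ka_kU_{f^k_y}(\eta),\qquad g=\sum_ka_kg_k.
$$
By the triangle inequality, (3.3) holds with $W$ in place of $Z_f$ and $D_y$ in place of $U_{f_y}(\eta)$. Hence so does (3.5), for every $m\le d$ and $K(\psi)\le1$. Applying (2.2) first to $f^k$, as in (3.6), and then to each term of $D_y$, as in (3.7), we get
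$$
\begin{aligned}
\mathbb E\big[Z_{f^k}(\eta)\,\psi(W(\eta))\big]
&=\int g_k(y)\,\mathbb E\big[D_y\,\psi'(W(\eta))\big]\,Q(dy)+O(t^{-1/2})\\
&=\mathbb E\psi'(W(\eta))\int g_k\,g\,dQ+O(t^{-1/2}).
\end{aligned}
$$
Multiply by $a_k$, sum over $k$ and apply Lemma 3.3 with $\sigma^2=\int g^2\,dQ$. □

For $0\le k\le d-1$, let $\Psi_k(B_r^d)$ be the number of intersection $k$-flats hitting $B_r^d$, and let $\zeta_k(B_r^d)$ be their total $k$-volume in this ball. For $L=H(x_1)\cap\dots\cap H(x_{d-k})$, define
$$
f_{\chi,k}(x_1,\dots,x_{d-k})=\chi(L\cap B_1^d),\qquad
f_{\nu,k}(x_1,\dots,x_{d-k})=\nu_k(L\cap B_1^d)
$$
if the normals are linearly independent, and let both be zero otherwise. These kernels are bounded by $1$ and $\nu_k(B_1^k)$, respectively. By Section 2.1 and the homogeneity of $\nu_k$, almost surely
$$
\begin{aligned}
Z_{f_{\chi,k}}(\eta)&=\frac{(d-k-1)!}{(2\lambda r)^{d-k-1/2}}\big(\Psi_k(B_r^d)-\mathbb E\Psi_k(B_r^d)\big),\\
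Z_{f_{\nu,k}}(\eta)&=\frac{(d-k-1)!\,r^{-k}}{(2\lambda r)^{d-k-1/2}}\big(\zeta_k(B_r^d)-\mathbb E\zeta_k(B_r^d)\big).
\end{aligned} \tag{4.1}
$$
Theorem 4.2 therefore gives the following result, which contains Theorems 4.1 and 4.3 of [9].

COROLLARY 4.3. *As $r\to\infty$, the $2d$ random variables in* (4.1) *converge jointly in distribution to a centered Gaussian vector. The limiting covariance of the components with kernels $f$ and $h$ is $\int g_fg_h\,dQ$.*

For isotropic processes, the covariances among the counts and among the volumes are evaluated in Lemmas 4.2 and 4.4 of [9]. That integral-geometric computation is independent of the limit theorems.

**5. Random normalization in the plane.** Finally, we recover Paroux's CLT [15] in the form given in Theorem 5.1 of [9], without assuming isotropy or a particular shape of $B$.

COROLLARY 5.1. *Let $d=2$. Then, with the left-hand side read as zero when $N<2$,*
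$$
\frac1{(N(N-1))^{3/4}}\sum_{1\le i<j\le N}\big(f_B(X_i,X_j)-\mu_B\big)\xrightarrow[r\to\infty]{\mathrm d}\mathcal N(0,\sigma_B^2-\mu_B^2).
$$

PROOF. The kernel $f=f_B-\mu_B$ satisfies $|f|\le1$, $\mu_f=0$ and $\sigma_f^2=\sigma_B^2-\mu_B^2$. The sum equals $t^{3/2}Z_f(\eta)$, and $N/t\to1$ in probability. The assertion follows from Lemmas 3.2 and 3.3 and Slutsky's lemma. □
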